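\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BC}{\mathbf{C}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\im}{\mathrm{im}}

\begin{document}

\title{Hyperpolygons and Indecomposable Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
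We give a short proof of the theorem of Fisher and Rayan that the hyperk\"ahler Kirwan map of a hyperpolygon space of any rank is surjective. The cohomology of the space is identified with the equivariant cohomology of an open subset of a Grassmannian, which is obtained by deleting the fixed sets of finitely many circles. Each deletion gives a short exact Thom-Gysin sequence. The argument uses no Morse theory and no compactification, works over the integers, and also yields the Fisher-Rayan recursion for the Betti numbers.
\end{abstract}

\maketitle

\tableofcontents

%==============================================================================
\section{Introduction}
%==============================================================================

This paper concerns the topology of the \emph{hyperpolygon spaces} $\CX^r_n(\alpha)$. These are the hyperk\"ahler quotients attached to a star quiver with a central node of dimension $r$ and $n$ outer nodes of dimension $1$; the corresponding K\"ahler quotients parametrize $n$-gons in $\BP^{r-1}$. The parameter $\alpha \in \BR^n_{>0}$ is always taken to be generic.

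Konno \cite{Konno} determined the cohomology ring for $r=2$. For arbitrary rank, Fisher and Rayan \cite{FR} proved that the rational cohomology is generated by tautological classes. Our purpose is to give an elementary proof of their theorem. Throughout, $H^\ast$ may be read with coefficients in either $\BZ$ or $\BQ$.

\begin{theorem} \label{intro-kirwan}
For $G = P(U(r) \times (S^1)^n)$, the hyperk\"ahler Kirwan map
\[
  \kappa: H^\ast(BG) \to H^\ast(\CX^r_n(\alpha))
\]
is surjective.\footnote{In \cite{FR} the theorem is stated over $\BQ$ for the finite cover $S(U(r) \times (S^1)^n)$ of $G$. Over $\BQ$ our $\kappa$ factors through the Kirwan map of that group, so their statement follows.}
\end{theorem}

Taking dimensions in the same proof gives their second theorem.

\begin{theorem} \label{intro-betti}
The Betti numbers of $\CX^r_n(\alpha)$ do not depend on $\alpha$, and they are determined by the identities
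\begin{equation} \label{eqn-recursion}
  \frac{P_t(Gr(r,n))}{(1-t^2)^{n-1}}
    = \sum_{\lambda} \frac{1}{m(\lambda)!} \sum_{\rho \geq \lambda}
      \frac{t^{2 \beta(\lambda, \rho)}}{(1-t^2)^{s(\lambda, \rho)}}
      \binom{n}{\rho} \prod_{j=1}^{\ell(\lambda)} P_t(\CX^{\lambda_j}_{\rho_j}).
\end{equation}
Here $P_t$ is the Poincar\'e polynomial, $\lambda$ runs over the partitions of $r$, and the remaining notation is explained in \S\ref{sec-betti}.
\end{theorem}

The proof has two steps. A point of $\CX^r_n(\alpha)$ is represented by a pair of matrices $(x,y)$, to which we attach the subspace $\im(x^\ast - y) \subseteq \BC^n$. In \S\ref{sec-model} we show that this identifies $H^\ast(\CX^r_n(\alpha))$ with the equivariant cohomology of the part of $Gr(r,n)$ where the diagonal torus, modulo scalars, acts freely. In \S\ref{sec-cohomology} we reach that open set by deleting the fixed sets of circles, one circle at a time. At each stage the Euler class of the normal bundle is, up to sign, a monic polynomial, and so restriction is surjective.

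\begin{remark}
The torus action on the Grassmannian is also the starting point in \cite{FR}. The proof of surjectivity there compactifies by a symplectic cut, invokes Kirwan's Morse theory for the norm-square of a moment map, and then compares the Morse stratifications of a circle action on two different quotients. The recursion requires a further analysis of the critical sets at infinity. McGerty and Nevins \cite{MN} later proved surjectivity over $\BZ$ for all smooth Nakajima quiver varieties. They construct a modular compactification, express the graph of the inclusion as a Chern class, and appeal to Nakajima's theorem \cite[Theorem 7.3.5]{Nakajima} that the cohomology is spanned by algebraic cycles.

None of these tools is needed below. Apart from linear algebra and textbook algebraic topology, we use the implicit function theorem and the fact that the boundary of an orbit of an algebraic group is a union of orbits of smaller dimension. Our argument does depend on the shape of the quiver, and we do not recover the general theorem of \cite{MN}. The separate results of \cite{FR} on Hitchin systems are not discussed here.
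\end{remark}

\begin{remark}
Each of the two steps has precedents. The relation between deformed moment map equations and indecomposable representations is due to Crawley-Boevey \cite{CB}, and was used to count points by Crawley-Boevey and Van den Bergh \cite{CBVdB}. The closest earlier work is that of Proudfoot. He showed that a generic complex symplectic reduction of a cotangent bundle by a torus is an affine bundle over the quotient of the locally free locus \cite{ProudfootGIT}, and he used this to compute the equivariant cohomology of hypertoric varieties \cite[\S\S2.3, 3.2]{ProudfootSurvey}. Our \S\ref{sec-model} is an explicit instance of his construction, proved from scratch. Changing the complex structure so that no point is unstable also appears in the surjectivity criterion of Jeffrey-Kiem-Kirwan \cite[\S4]{JKK}. The Euler class argument of \S\ref{sec-cohomology} is the simplest case of the Atiyah-Bott lemma \cite[Proposition 13.4]{AB}, and Duflot \cite{Duflot} used the same device for filtrations by isotropy. What we add is the observation that these ideas together prove both theorems.
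\end{remark}

%==============================================================================
\section{Hyperpolygons and Subspaces} \label{sec-model}
%==============================================================================

%==============================================================================
\subsection{The Quiver Equations}
%==============================================================================

Fix integers $1 \leq r \leq n$ and a vector $\alpha \in \BR^n_{>0}$. For a subset $S$ of $[n] = \{1, \dots, n\}$, write $S^c$ for its complement and $\alpha_S$ for $\sum_{i \in S} \alpha_i$. Multiplying $\alpha$ by a positive constant only dilates the level set defined below, so we normalize $\alpha_{[n]} = r$.

\begin{definition}
The vector $\alpha$ is \emph{generic} if $\alpha_S \notin \BZ$ for every non-empty proper subset $S$ of $[n]$.\footnote{In \cite{FR}, where $n > r$, the condition $\alpha_S \neq k$ is imposed only when $(k-1)(\#S-k-1) \geq 0$. This is no weaker. If $\alpha_S = k \in \BZ$ with $S$ non-empty and proper, then $0<k<r$, and one of the pairs $(k,S)$ and $(r-k,S^c)$ satisfies the inequality.}
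\end{definition}

A representation of the doubled star quiver consists of an $r \times n$ matrix $x$, with columns $x_i$, and an $n \times r$ matrix $y$, with rows $y_i$. Let $T$ be the torus of diagonal unitary $n \times n$ matrices $h$ with last entry $h_n = 1$. We identify $G$, the quotient of $U(r) \times (S^1)^n$ by the scalars, with $U(r) \times T$. It acts by
\begin{equation} \label{eqn-action}
  (g,h) \cdot (x,y) = (g x h^{-1}, h y g^{-1}).
\end{equation}
The level set $Z$ of the hyperk\"ahler moment map at $(\alpha,0)$ is given by
\begin{equation} \label{eqn-moment}
  xx^\ast - y^\ast y = \mathbf{1}_r, \qquad xy = 0, \qquad
  |x_i|^2 - |y_i|^2 = \alpha_i, \qquad y_i x_i = 0.
\end{equation}
(The traces of the first two equations follow from the last two, so it is equivalent to impose only their trace-free parts.) By definition, $\CX^r_n(\alpha) = Z/G$. We will see that $G$ acts freely on $Z$, and the Kirwan map is the natural map
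\[
  \kappa: H^\ast(BG) \to H^\ast_G(Z) = H^\ast(\CX^r_n(\alpha)).
\]

We now make the real-linear change of coordinates
\[
  u = x + y^\ast, \qquad v = x^\ast - y,
\]
which is a hyperk\"ahler rotation up to scale. The group $G$ acts on $(u,v)$ by the same formula \eqref{eqn-action}. Writing $u_i$ for the columns of $u$ and $v_i$ for the rows of $v$, we have
\begin{align*}
  uv &= (xx^\ast - y^\ast y) - (xy - (xy)^\ast), &
  uu^\ast - v^\ast v &= 2(xy + (xy)^\ast), \\
  v_i u_i &= (|x_i|^2 - |y_i|^2) - (y_i x_i - \overline{y_i x_i}), &
  |u_i|^2 - |v_i|^2 &= 2(y_i x_i + \overline{y_i x_i}).
\end{align*}
Separating Hermitian and skew-Hermitian parts turns \eqref{eqn-moment} into
\begin{equation} \label{eqn-Z}
  Z = \{ (u,v) \in Y \mid uu^\ast = v^\ast v, \ |u_i| = |v_i| \text{ for all } i \},
\end{equation}
where $Y$ is the affine variety
\[
  Y = \{ (u,v) \mid uv = \mathbf{1}_r, \ v_i u_i = \alpha_i \text{ for all } i \}.
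\]

%==============================================================================
\subsection{Projections}
%==============================================================================

By a \emph{projection} we mean an idempotent $n \times n$ matrix, not necessarily Hermitian. A point $(u,v)$ of $Y$ is the same thing as a rank $r$ projection $vu$ with diagonal $\alpha$, together with a basis of its image, namely the columns of $v$. We now determine which images occur. Let $e_S$ be the diagonal projection onto the coordinate subspace $\BC^S \subseteq \BC^n$.

\begin{definition}
A subspace $W \subseteq \BC^n$ \emph{splits along} $S$ if $e_S W \subseteq W$, that is, if $W = (W \cap \BC^S) \oplus (W \cap \BC^{S^c})$. It is \emph{indecomposable} if it splits only along $\emptyset$ and $[n]$. The indecomposable subspaces form an open set $Gr^\circ(r,n) \subseteq Gr(r,n)$.
\end{definition}

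The spectral projections of a diagonal matrix are polynomials in that matrix, and each is of the form $e_S$. Hence \emph{a diagonal matrix preserving an indecomposable subspace is scalar}.

\begin{lemma} \label{lemma-projections}
Taking the image makes the space of projections with diagonal $\alpha$ into a bundle of non-empty affine spaces over $Gr^\circ(r,n)$.
\end{lemma}

\begin{proof}
Let $\Pi$ be a projection with diagonal $\alpha$ and image $W$. Then $\dim W = \alpha_{[n]} = r$. If $W$ splits along $S$, then
\[
  \alpha_S = \Tr(e_S \Pi) = \Tr(e_S|_W) = \dim e_S W
\]
is an integer. By genericity, $W$ is indecomposable.

Conversely, let $W \in Gr^\circ(r,n)$, and let $\Pi_W$ be the orthogonal projection onto $W$. The projections onto $W$ are the matrices $\Pi_W + N$ with $N \in \Hom(\BC^n/W, W)$, so we must solve
\begin{equation} \label{eqn-diagonal}
  \diag(N) = \alpha - \diag(\Pi_W).
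\end{equation}
Testing on $N$ of rank one shows that a diagonal matrix $d$ satisfies $\Tr(dN) = 0$ for all $N$ exactly when $dW \subseteq W$, that is, exactly when $d$ is scalar. The image of $N \mapsto \diag(N)$ is therefore the hyperplane of vectors with sum zero, and this contains the right side of \eqref{eqn-diagonal}. As $W$ varies, the solutions form the preimage of a section under a surjective map of vector bundles, which is an affine bundle.
\end{proof}

%==============================================================================
\subsection{A Homotopy Model}
%==============================================================================

The extra equations in \eqref{eqn-Z} do not affect the homotopy type. This is an easy case of the theory of Kempf-Ness \cite{KN} and Neeman \cite{Neeman}, and we include the argument.

\begin{proposition} \label{prop-retract}
The group $G$ acts freely on $Y$, and $Z$ is a $G$-equivariant deformation retract of $Y$.
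\end{proposition}

\begin{proof}
The complexification $G_\BC = GL(r) \times T_\BC$ acts on $Y$ by $(u,v) \mapsto (guh^{-1}, hvg^{-1})$. If $(g,h)$ fixes $(u,v)$, then $h$ preserves the indecomposable subspace $\im(v)$. So $h = 1$, and then $g = 1$ because $v$ is injective. Thus $G_\BC$ acts freely. Its orbits all have the same dimension, and hence are all closed.

Recall the polar decomposition $G_\BC = G \exp(\fp)$, where $\fp$ consists of the pairs $\xi = (A,d)$ with $A$ Hermitian, $d$ real diagonal, and $d_n = 0$. Each $\xi$ acts on vectors $w = (u,v)$ as a self-adjoint operator. Define $\mu(w) \in \fp^\ast$ by
\[
  \mu^\xi(w) = \langle \xi w, w \rangle
   = \Tr\big(A(uu^\ast - v^\ast v)\big) - \sum_i d_i (|u_i|^2 - |v_i|^2).
\]
By \eqref{eqn-Z} we have $Z = Y \cap \mu^{-1}(0)$, since the equation $|u_n| = |v_n|$ follows from the others by taking a trace. For $w \in Y$ and $\xi \neq 0$,
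\begin{equation} \label{eqn-convex}
  \frac{d}{ds} |e^{s\xi} w|^2 = 2\mu^\xi(e^{s\xi} w), \qquad
  \frac{d}{ds} \mu^\xi(e^{s\xi} w) = 2 |\xi e^{s\xi} w|^2 > 0.
\end{equation}
Every orbit, being closed, contains a shortest vector, which lies in $Z$ by the first formula. By the second, $z$ and $e^\xi z$ cannot both lie in $Z$ unless $\xi = 0$. Hence the elements of $G_\BC$ that move $w$ into $Z$ form a single coset $G e^{\xi(w)}$, for a unique $\xi(w) \in \fp$. The map $w \mapsto \xi(w)$ is $G$-equivariant and vanishes on $Z$.

It is also continuous. Indeed, suppose that $\gamma w_0 \in Z$. By \eqref{eqn-convex}, the derivative at $0$ of the map $\fp \to \fp^\ast$, $\eta \mapsto \mu(e^\eta \gamma w_0)$, is invertible. The implicit function theorem gives a continuous $\eta(w)$, for $w \in Y$ near $w_0$, with $e^{\eta(w)} \gamma w \in Z$. Then $e^{\xi(w)}$ is the positive factor in the polar decomposition of $e^{\eta(w)} \gamma$, which depends continuously on $w$. The required deformation is $w \mapsto e^{s\xi(w)} w$, for $0 \leq s \leq 1$.
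\end{proof}

\begin{theorem} \label{thm-model}
The $T$-equivariant map $\pi: Z/U(r) \to Gr^\circ(r,n)$ given by $[u,v] \mapsto \im(v)$ induces an isomorphism
\[
  \pi^\ast: H^\ast_T(Gr^\circ(r,n)) \to H^\ast_T(Z/U(r)) = H^\ast(\CX^r_n(\alpha)).
\]
\end{theorem}

\begin{proof}
A basis of $W$, taken up to $U(r)$, is a Hermitian inner product on $W$. So $Y/U(r)$ is the fibre product over $Gr^\circ(r,n)$ of the affine bundle of Lemma \ref{lemma-projections} with the bundle of inner products on the tautological bundle. Both have convex fibres. Together with Proposition \ref{prop-retract}, this shows that $\pi$ is a homotopy equivalence. As $\pi$ is equivariant, it induces an isomorphism in equivariant cohomology.
\end{proof}

%==============================================================================
\section{Cohomology} \label{sec-cohomology}
%==============================================================================

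%==============================================================================
\subsection{Kirwan Surjectivity}
%==============================================================================

Let $S$ be a proper subset of $[n]$ containing $n$. The subspaces that split along $S$ form a closed submanifold $F_S$ of $Gr(r,n)$, with components
\[
  F_{S,k} = Gr(k, \BC^S) \times Gr(r-k, \BC^{S^c}).
\]
Let $c_{S,k}$ be the complex codimension of $F_{S,k}$. Splitting along a set is the same as splitting along its complement, so $Gr^\circ(r,n)$ is the complement of the union of the $F_S$.

\begin{lemma} \label{lemma-deletion}
For every $T$-invariant open set $M \subseteq Gr(r,n)$, there is an exact sequence
\[
  0 \to \bigoplus_k H^{\ast - 2c_{S,k}}_T(M \cap F_{S,k})
    \to H^\ast_T(M) \to H^\ast_T(M \setminus F_S) \to 0.
\]
\end{lemma}

\begin{proof}
These maps belong to the Thom-Gysin long exact sequence, so it suffices to show that the first is injective. Its composite with restriction to $M \cap F_S$ is multiplication by the equivariant Euler class of the normal bundle. We check that this class is not a zero divisor on any connected component $C$ of $M \cap F_{S,k}$.

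Let $K \subseteq T$ be the circle that scales the coordinates in $S^c$ simultaneously. Then $T = K \times T'$, where $T'$ is defined by $h_j = 1$ for one chosen $j \in S^c$. Since $K$ acts trivially on $C$, we have $H^\ast_T(C) = H^\ast_{T'}(C)[\tau]$, where $\tau$ is the standard generator of $H^2(BK)$. The normal space at a point $W' \oplus W''$ of $C$ is
\[
  \Hom(W', \BC^{S^c}/W'') \oplus \Hom(W'', \BC^S/W'),
\]
and $K$ acts on the two summands with weights $1$ and $-1$. So the Euler class is $\pm \tau^{c_{S,k}}$ plus terms of lower degree in $\tau$, and such a polynomial is not a zero divisor.
\end{proof}

This is all that is needed for Theorem \ref{intro-kirwan}, which we restate.

\begin{theorem}
The map $\kappa: H^\ast(BG) \to H^\ast(\CX^r_n(\alpha))$ is surjective.
\end{theorem}

\begin{proof}
Delete the $F_S$ from $Gr(r,n)$ one at a time. By Lemma \ref{lemma-deletion} and Theorem \ref{thm-model}, the composite
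\[
  H^\ast_T(Gr(r,n)) \to H^\ast_T(Gr^\circ(r,n)) \to H^\ast(\CX^r_n(\alpha))
\]
is surjective. The cohomology of $Gr(r,n)$ is free as a module, and is generated as a ring by the Chern classes of the tautological bundle $E$. By the Leray-Hirsch theorem, $H^\ast_T(Gr(r,n))$ is generated by $H^\ast(BT)$ and the equivariant Chern classes of $E$. Finally, $v: \BC^r \to \im(v)$ identifies $\pi^\ast E$, equivariantly, with the bundle associated to the representation $\BC^r$ of $G$. All of these generators therefore map into the image of $\kappa$.
\end{proof}

%==============================================================================
\subsection{Betti Numbers} \label{sec-betti}
%==============================================================================

For $n \geq 1$ and $0 \leq r \leq n$, let $p^r_n$ be the Poincar\'e series of $H^\ast_T(Gr^\circ(r,n); \BQ)$. Theorem \ref{thm-model} gives
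\begin{equation} \label{eqn-independent}
  P_t(\CX^r_n(\alpha)) = p^r_n \qquad (r \geq 1).
\end{equation}
Directly from the definition, $p^0_1 = p^1_n = 1$, while $p^0_n = p^n_n = 0$ for $n > 1$. The other values are found by making the deletions in a suitable order.

\begin{proposition} \label{prop-linear}
We have
\[
  \frac{P_t(Gr(r,n))}{(1-t^2)^{n-1}}
   = \sum_{m=1}^n \sum_k \binom{n-1}{m-1} \, t^{2c(k,m)} \, p^k_m \,
     \frac{P_t(Gr(r-k,n-m))}{(1-t^2)^{n-m}},
\]
where the inner sum is over $0 \leq k \leq m$ with $0 \leq r-k \leq n-m$, and
\[
  c(k,m) = r(n-r) - k(m-k) - (r-k)(n-m-r+k).
\]
\end{proposition}

\begin{proof}
The left side is the Poincar\'e series of $H^\ast_T(Gr(r,n))$. The sets along which a subspace $W$ splits are closed under intersection, so there is a smallest one, $S(W)$, containing $n$. If $W = W' \oplus W''$ lies in $F_{S,k}$, then $W$ and $W'$ split along the same subsets of $S$. Hence $S(W) = S$ if and only if $W'$ is indecomposable in $\BC^S$.

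Now delete the $F_S$ in order of increasing $\#S$. A decomposable $W$ disappears at the step $S = S(W)$, so the part of $F_{S,k}$ deleted at step $S$ is
\[
  Gr^\circ(k, \BC^S) \times Gr(r-k, \BC^{S^c}).
\]
With $m = \#S$, its codimension is $c(k,m)$. The torus $T = (S^1)^{S \setminus \{n\}} \times (S^1)^{S^c}$ acts on it factor by factor, so its equivariant Poincar\'e series is
\[
  p^k_m \, \frac{P_t(Gr(r-k,n-m))}{(1-t^2)^{n-m}}.
\]
There are $\binom{n-1}{m-1}$ sets $S$ of size $m$. Adding up dimensions in Lemma \ref{lemma-deletion} gives the terms with $m<n$. The term with $m = n$ is $p^r_n$, the contribution of the open set that remains.
\end{proof}

We now explain the notation in \eqref{eqn-recursion}. Let $\lambda = (\lambda_1 \geq \dots \geq \lambda_\ell)$ be a partition of $r$ with $\ell = \ell(\lambda)$ parts, and let $m(\lambda)!$ be the product of the factorials of the multiplicities of its parts. The sum over $\rho \geq \lambda$ is over integer tuples $(\rho_1, \dots, \rho_\ell)$ with $\rho_j \geq \lambda_j$ for every $j$ and $|\rho| = \sum_j \rho_j \leq n$.\footnote{These are the conventions dictated by the proof in \cite{FR}; they correct some misprints in the arXiv version.} Finally,
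\begin{gather*}
  \binom{n}{\rho} = \frac{n!}{\rho_1! \cdots \rho_\ell! \, (n-|\rho|)!}, \qquad
  s(\lambda,\rho) = \ell + n - |\rho| - 1, \\
  \beta(\lambda,\rho) = r(n-r) - \sum_j \lambda_j(\rho_j - \lambda_j).
\end{gather*}
Theorem \ref{intro-betti} is obtained by iterating Proposition \ref{prop-linear}.

\begin{theorem}
The polynomials $P_t(\CX^r_n(\alpha))$ do not depend on $\alpha$. They satisfy \eqref{eqn-recursion}, and are determined by it.
\end{theorem}

\begin{proof}
The first assertion is \eqref{eqn-independent}. Put
\[
  a^r_n = \frac{P_t(Gr(r,n))}{t^{2r(n-r)} (1-t^2)^n}, \qquad
  b^r_n = \frac{p^r_n}{t^{2r(n-r)} (1-t^2)},
\]
so that $a^0_0 = 1$. Proposition \ref{prop-linear} says that
\[
  a^r_n = \sum_{n \in S \subseteq [n]} \sum_k b^k_{\#S} \, a^{r-k}_{n - \#S}.
\]
By induction on $n$, it follows that $a^r_n = \sum \prod_S b^{k_S}_{\#S}$. Here the sum is over all partitions of the set $[n]$ into blocks $S$, with labels $0 \leq k_S \leq \#S$ adding up to $r$.

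A block labelled $0$ contributes a factor $(1-t^2)^{-1}$ if it is a singleton, and a factor $0$ otherwise. The positive labels form a partition $\lambda$ of $r$, and the blocks carrying them can be listed in $m(\lambda)!$ ways as $S_1, \dots, S_\ell$, with $S_j$ labelled $\lambda_j$. There are $\binom{n}{\rho}$ lists of disjoint sets with $\#S_j = \rho_j$. Therefore
\[
  a^r_n = \sum_\lambda \frac{1}{m(\lambda)!} \sum_{\rho \geq \lambda}
     \binom{n}{\rho} \frac{1}{(1-t^2)^{n - |\rho|}} \prod_{j=1}^{\ell} b^{\lambda_j}_{\rho_j}.
\]
Multiplying by $t^{2r(n-r)}(1-t^2)$ gives \eqref{eqn-recursion}. The term of \eqref{eqn-recursion} with $\lambda = (r)$ and $\rho = (n)$ is $P_t(\CX^r_n)$, and in every other term all $\rho_j$ are less than $n$. So the identities determine the polynomials recursively.
\end{proof}

\begin{example}
Take $r=2$ and $n=4$, and write $q = t^2$. Taking annihilators preserves indecomposability, so $p^2_3 = p^1_3 = 1$. Proposition \ref{prop-linear} reads
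\[
  \frac{1+q+2q^2+q^3+q^4}{(1-q)^3}
   = p^2_4 + \frac{6q^2}{1-q} + \frac{3q^2(1+q)}{(1-q)^2} + \frac{2q^2(1+q+q^2)}{(1-q)^3}.
\]
This gives $P_t(\CX^2_4) = 1 + 4t^2$, as expected for an ALE space of type $D_4$.
\end{example}

\begin{remark}
The Betti numbers of quiver varieties can also be obtained by counting points over finite fields \cite{CBVdB, Hausel}. The decomposition into blocks used above is a topological counterpart of the Krull-Schmidt decomposition, which underlies the counting of indecomposable representations. For the arithmetic of torus orbits on Grassmannians and flag varieties, see Gunnells, Letellier and Rodriguez-Villegas \cite{GLRV}.
\end{remark}

%==============================================================================
\end{document}
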